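\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale={0.76,0.8}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\bX}{\bar X}
\newcommand{\bM}{\bar M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\bG}{\mathbf G}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}

\title[Maxima of cooling Gaussian fields]{Almost sure limits and logistic fluctuations for the maxima of cooling Gaussian fields and branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

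\begin{document}

\begin{abstract}
We study the Gaussian fields with cooling variance profile introduced by Xie, who proved that their recentered maxima are tight for $\alpha\in(0,1/2]$. We show that, for every $\alpha>0$ and in every dimension, the recentered maximum converges almost surely. We find the logarithmic asymptotics of the upper tail of the limit. We then determine the error at time $T$: it is of order $T^{-\alpha}\log T$, and its fluctuations, of order $T^{-\alpha}$, are asymptotically logistic and independent of the limit. Their centering is explicit up to one constant, which depends only on the dimension. The same results hold for cooling branching Brownian motion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
For branching Brownian motion (BBM) and for many log-correlated Gaussian fields, the recentered maximum converges in law to a randomly shifted Gumbel variable \cite{Br,LS,Mad,BDZ,DRZ}. A decreasing variance profile of the form $\widetilde\sigma(t/T)$ slows the maximum down by an amount of order $T^{1/3}$. This was found by Fang and Zeitouni \cite{FZ}, and the Airy coefficient was identified in \cite{NRR,Mal,MZ}. Maillard and Zeitouni \cite{MZ} determined the centering up to a bounded term, and proved convergence in law after an unspecified bounded shift.

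Xie \cite{Xie} introduced \emph{cooling} models, whose profile decays like $t^{-\alpha}$. At $\alpha=1/2$ they are $\log\log$-correlated, a case motivated by the critical stochastic heat flow. For $\alpha\in(0,1/2]$, Theorems 1.1 and 1.3 of \cite{Xie} give the centering of the maximum and tightness with exponential tails, for the fields in dimension $d\ge2$ and for the BBM. That paper also shows that subsequential limits for the BBM are not randomly shifted Gumbel laws, and it asks what the limits are and how they depend on $\alpha$. Here we prove convergence, and we continue the expansion down to the scale on which the maximum keeps fluctuating.

\subsection{Main results}
\subsubsection{The Gaussian fields}
Let $d\ge1$ and $\alpha>0$, and let $\mathsf W$ be white noise on $\R^d\times(0,\infty)$. As in \cite{Xie}, put $q_t(x)=(4t/\pi)^{d/4}e^{-2t|x|^2}$, $I_\alpha(t)=\int_0^{\log(1+t)}(1+s)^{-2\alpha}\dd s$ and
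\[
X^\alpha_\varepsilon(x)=\int_0^{\varepsilon^{-2}}\!\!\int_{\R^d}\sqrt{I_\alpha'(t)}\,q_t(x-w)\,\mathsf W(\dd w,\dd t),
\qquad M_T=\max_{x\in[0,1]^d}X^\alpha_{e^{-T}}(x).
\]
Let $\gamma=\sqrt{2d}$ and $\sigma_\alpha(t)=\sqrt2(1+2t)^{-\alpha}$, and let $-\alpha_1>-\alpha_2>\cdots$ be the zeros of the Airy function. The centering of \cite{Xie} is
\[
A_\alpha(T)=\int_0^T\Bigl(\gamma\sigma_\alpha-\alpha_1(2\gamma)^{-1/3}|\sigma_\alpha'|^{2/3}\sigma_\alpha^{1/3}\Bigr)\dd t .
\]

\begin{theorem}\label{thm:limit}
For every $d\ge1$ and $\alpha>0$, $M_T-A_\alpha(T)$ converges almost surely, and in $L^p$ for all $p<\infty$, to a random variable $M_\infty$. There are $c,T_*>0$ such that $\E e^{c|M_\infty|}<\infty$ and
\begin{equation}\label{eq:rate}
\P\bigl(|M_T-A_\alpha(T)-M_\infty|\ge y\,T^{-\alpha}\log^2T\bigr)\le2e^{-cy},\qquad T\ge T_*,\ y\ge0 .
\end{equation}
Moreover, as $x\to\infty$,
\begin{equation}\label{eq:tail}
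-\log\P(M_\infty>x)\sim J(x):=
\begin{cases}
\dfrac{2\alpha d}{1-2\alpha}\Bigl(\dfrac{(1-\alpha)(1-2\alpha)}{2^{1-\alpha}\alpha\sqrt d}\,x\Bigr)^{1/(1-\alpha)},&\alpha<1/2,\\[8pt]
x^2/(4\log x),&\alpha=1/2,\\[2pt]
(\alpha-\frac12)x^2,&\alpha>1/2 .
\end{cases}
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{Xie}. Our main theorem describes the error in this convergence. Let $\mathcal L$ be a standard logistic variable, so that $\P(\mathcal L\le z)=1/(1+e^{-z})$.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there is a constant $c_d$ such that, for every $\alpha>0$, as $T\to\infty$,
\[
\frac{\sqrt{2d}}{\sigma_\alpha(T)}\bigl(M_T-A_\alpha(T)-M_\infty\bigr)+\log\frac T\alpha+\frac1{2\alpha}+c_d\ \Longrightarrow\ \mathcal L .
\]
The convergence holds jointly with $M_\infty$, and $\mathcal L$ is independent of $M_\infty$.
\end{theorem}

The constant is $c_d=\frac12-\lim_{m\to\infty}\mathsf e(m)$, where $\mathsf e(m)$ is defined in \eqref{eq:em} in terms of the log-correlated field. We do not have a closed form for it.

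\subsubsection{Cooling branching Brownian motion}
In this model particles split in two at rate $1$ and move as $\int\sigma_\alpha\,\dd B$, starting from one particle at the origin.

\begin{theorem}\label{thm:bbm}
For every $\alpha>0$, Theorems \ref{thm:limit} and \ref{thm:main} hold for the maximum of cooling BBM, with $d=1$ and with $c_d$ replaced by a numerical constant.
\end{theorem}

\subsection{Main ideas for the proofs}
\subsubsection{Convergence}
A greedy construction over dyadic time blocks, as in \cite{Xie}, shows that the recentered maximum can hardly decrease. This gives a barrier for the path of the maximizer. A first moment bound under that barrier shows that the recentered maximum can hardly increase. The change of measure and the Airy operator are those of \cite{MZ,Xie}.

\subsubsection{A competition between two horizons}
We let the maximum at time $T$, shifted by $z$, compete with the maximum at a much later time. We decompose the field into shells around the winner, in the manner of \cite{Mad,BL}. A shift argument of Mermin--Wagner type (compare \cite{Pf}) shows that a long range of shells plays no role. Across that range the Airy semigroup has almost rank one. The two winning probabilities therefore share a common factor, and their ratio is a constant times $e^{\gamma z/\sigma_\alpha(T)}$. Since they sum to one, the law is logistic.

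\subsubsection{The centering}
The logistic law is centered at $\Theta(T)\approx\gamma\sigma_\alpha(T)^{-1}\E[M_\infty-M_T+A_\alpha(T)]$. Over longer ranges the path of the maximizer occasionally comes close to its competitors, and the effect of such a visit can be expressed through $\Theta$ itself. This gives a discrete form of
\[
T\Theta'(T)=\alpha\bigl(\Theta(T)-\log(T/\alpha)+\mathsf e(\infty)\bigr)+\tfrac{1-\alpha}2 .
\]
All solutions but one grow like $T^\alpha$, which \eqref{eq:rate} excludes.

\subsection{Outline of the paper}
Sections \ref{sec:limit}, \ref{sec:main} and \ref{sec:bbm} prove the three theorems in order. The appendices contain the Gaussian and Airy estimates. Constants $c,C>0$ depend only on $\alpha$ and $d$, and may change from line to line.

\section{Proof for Theorem \ref{thm:limit}}\label{sec:limit}

\subsection{Notation and a first moment bound}
Write $A=A_\alpha$, $X_T=X^\alpha_{e^{-T}}$, $\bM_T=M_T-A(T)$, $q=q_1$ and $k=q*q$. The substitution $t=e^{2u}$ gives, for another white noise $\mathsf W'$,
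\[
X_T(x)=\int_{-\infty}^T\sigma(u)\,\dd W_u(x),\qquad
\dd W_u(x)=\int_{\R^d}e^{du/2}q(e^u(x-w))\,\mathsf W'(\dd w,\dd u),
\]
where $\sigma(u)^2=2e^{2u}I_\alpha'(e^{2u})$. Thus $\dd\langle W(x),W(y)\rangle_u=k(e^u(x-y))\dd u$, and $\sigma/\sigma_\alpha-1$ and its derivatives are $O(e^{-2u})$. Let $\mathcal F_u$ be generated by the noise up to time $u$. Put
\[
W_{u,v}=\int_u^v\dd W,\qquad \bX_{u,v}=X_v-X_u-A(v)+A(u),\qquad \beta=A'/\sigma^2,\qquad\lambda=d-\tfrac12\beta^2\sigma^2 .
\]
Direct computation gives
\begin{equation}\label{eq:asym}
\begin{gathered}
\beta\sigma=\gamma+O(u^{-2/3}),\qquad u\beta'/\beta=\alpha+O(u^{-2/3}),\qquad u\beta''/\beta'=\alpha-1+O(u^{-2/3}),\\
\lambda=\alpha_1(\sigma^2/2)^{1/3}(\beta')^{2/3}+O(u^{-4/3}).
\end{gathered}
\end{equation}
Fix a large $s_0$. In particular $\beta,\beta',\lambda,-\sigma'$ are positive on $[s_0,\infty)$.

\emph{Truncation.} Let $\chi$ be smooth, radial and nonincreasing, equal to $1$ on $B(0,1/2)$ and to $0$ outside $B(0,1)$. When all times under consideration are at most $R$, where $R\ge2s_0$, we replace $q$ after time $s_0$ by $q\chi(\cdot/R)$, normalized in $L^2$. By Lemma \ref{lem:gauss}, the resulting error is exponentially small in $R$ and affects none of our estimates, so we keep the same notation. Now $\dd W_u(x)$ uses only the noise within distance $Re^{-u}$ of $x$. The kernel $k$ is still radial and nonincreasing, with $k(x)\le Ce^{-|x|^2}$ and $1-k(x)\le C|x|^2$.

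\emph{Change of measure.} Fix $x$ and $[s,t]$. Let $D_u=D_s-\bX_{s,u}(x)$, with any choice of $D_s$. Let $\hP$ be $\P$ tilted by $\exp\int_s^t\beta\,\dd X(x)$; this is a deterministic shift of the noise. Under $\hP$, the increments of $D$ are those of $\int\sigma\,\dd B$. Integration by parts gives
\begin{equation}\label{eq:girsanov}
e^{d(t-s)}\dd\P=\exp\Bigl\{\beta(t)D_t-\beta(s)D_s+\int_s^t(\lambda-\beta'D)\Bigr\}\dd\hP .
\end{equation}
For an event $\cG$ defined from $D$ and the noise, define a kernel, by conditioning on bridges, through
\[
G^{\cG}_{s,t}(v,w)\,\dd w=\widehat\E\bigl[e^{\int_s^t(\lambda-\beta'D)};\ \cG,\ D_t\in\dd w\bigm|D_s=v\bigr].
\]
We write $G^h$ when $\cG=\{\min D\ge h\}$, and $G=G^0$. Then
\begin{equation}\label{eq:shift}
G^h_{s,t}(v,w)=e^{-h(\beta(t)-\beta(s))}G_{s,t}(v-h,w-h).
\end{equation}
The kernel $G$ is estimated in Lemma \ref{lem:airy}, in terms of the Airy ground state $\psi_u$.

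Call an event $E$ \emph{local} if, for some $[u_1,u_2]\subset[s,t]$ with $u_2-u_1\le4u_1^{2/3}$, the event $E$ and the increments of $D$ in $[u_1,u_2]$ are jointly independent of the other increments of $D$. The sure event is local.

\begin{lemma}\label{lem:first}
Let $s_0\le s\le t\le R$ and $D_u=\bX_{u,t}(x)$. If $g$ is piecewise continuous and $E$ is local, then
\[
e^{d(t-s)}\P(D\ge-g\text{ on }[s,t],\ E)\le R^C\exp\Bigl\{\beta(s)g(s)+\int_s^t\beta'g\Bigr\}\hP(E).
\]
\end{lemma}

\begin{proof}
By approximation from above we may take $g$ to be a step function. Put $D'=D+g$. By \eqref{eq:girsanov} it suffices to show that
\[
\widehat\E\bigl[e^{-\beta(s)D'_s+\int(\lambda-\beta'D')};\ D'\ge0,\ E\bigr]\le R^C\hP(E).
\]
Outside $[u_1,u_2]$ the weight is propagated by $G$. At the jumps of $g$ it is translated and restricted to $\R_+$, which increases no $L^p$ norm. We use Lemma \ref{lem:airy}(a), and the heat kernel bound on one unit of time. Starting from $e^{-\beta(s)v}$ at time $s$, we reach $u_1$ with a function whose $L^2$ and $L^\infty$ norms are at most $R^C$. Starting from a point mass at time $t$, we reach $u_2$ with a measure of mass at most $C$ if $t-u_2\le1$, and otherwise with a density of $L^2$ norm at most $R^C$. Since $\int_{u_1}^{u_2}\lambda\le C$, the passage through $[u_1,u_2]$ is dominated by convolution with a measure of mass $C\hP(E)$.
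\end{proof}

\subsection{Increments of the maximum}
We need general initial conditions. \emph{Data of size $K\ge1$} consist of a time $s\ge s_0$, a set $\Omega\subset[-1,1]^d$ and a function $F$ on $\Omega$, with the following properties. The set $\Omega$ is a closed cube, ball, or spherical shell with ratio of radii at least $2$. Its diameter lies in $[e^{-s-K},e^{-s+K}]$. The function $F$ has Lipschitz constant at most $\sigma(s)e^{s+K}$. Given such data, put
\[
Z_t=F+\bX_{s,t},\qquad \cM_t=\max_\Omega Z_t .
\]

\begin{proposition}\label{prop:apriori}
For data of size $K$ and $y\ge C(K+\log R)$, with probability at least $1-e^{-cy}$,
\[
-y\sigma(u)\le\cM_t-\cM_u\le y\sigma(u)\log R\qquad\text{for all }s\le u\le t\le R .
\]
\end{proposition}

\begin{proof}
We may lose constant factors in $y$. By Lemma \ref{lem:gauss} and a union bound over a time grid of mesh $R^{-3}$, it suffices to prove each inequality for fixed $u,t$.

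\emph{Step 1: a second moment bound.} Let $u\le t\le2u$ and let $B$ be a ball of radius $e^{-u}$. We claim that
\begin{equation}\label{eq:second}
\P\bigl(\max\nolimits_B\bX_{u,t}\ge-\sigma(u)\bigr)\ge R^{-C}.
\end{equation}
Let $I=[0,\sigma(u)]$. By Lemma \ref{lem:airy}(c), there is $v\in I$ with $G_{u,t}\one_I(v)\ge R^{-C}$. Let $E_x$ be the event that $v-\bX_{u,\cdot}(x)$ is nonnegative on $[u,t]$ and ends in $I$. By \eqref{eq:girsanov} and Lemma \ref{lem:airy}(a),
\[
\P(E_x)\ge R^{-C}e^{-d(t-u)},\qquad\P(E_x\mid\mathcal F_w)\le Ce^{-d(t-w)}\quad(u\le w\le t).
\]
The events $E_x,E_{x'}$ are conditionally independent given $\mathcal F_w$, where $w=t\wedge\log(2R/|x-x'|)$. Hence $\P(E_x\cap E_{x'})\le Ce^{-d(t-w)}\P(E_x)$. Since $\int_Be^{dw}\dd x'\le R^C$, the variable $S=\int_B\one_{E_x}\dd x$ satisfies $\E S^2\le R^Ce^{-dt}\E S$. Also $\E S\ge R^{-C}e^{-dt}$, so Cauchy--Schwarz gives \eqref{eq:second}.

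\emph{Step 2: the lower bound.} Suppose first that $t\le2u$. If $t\le u+2y$, use a Gaussian tail bound at the maximizer of $Z_u$. Otherwise choose, measurably in $\mathcal F_u$, a ball $B\subset\Omega$ of radius $e^{-u-y}$ within distance $Ce^{-u-y}$ of that maximizer. Outside an event of probability $e^{-cy}$, we have
\[
Z_u\ge\cM_u-\sigma(u)\quad\text{and}\quad\bX_{u,u+2y}\ge-Cy\sigma(u)\qquad\text{on }B.
\]
The first bound follows from Lemma \ref{lem:gauss}. The second follows from a union bound over $Ce^{dy}$ cells of size $e^{-u-2y}$. The ball $B$ contains $e^{y/2}$ balls of radius $e^{-u-2y}$ on which the fields $\bX_{u+2y,t}$ are independent. The probability that the event in \eqref{eq:second} fails for all of them is at most $\exp(-R^{-C}e^{y/2})$. Thus $\cM_t\ge\cM_u-Cy\sigma(u)$ with the required probability. For general $t$, add these bounds over dyadic blocks, using $\sum_j\sigma(2^ju)\le C\sigma(u)$.

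\emph{Step 3: the upper bound.} Let $x$ maximize $Z_t$ over a lattice of mesh $e^{-t-y}$ in $\Omega$. With probability $1-e^{-cy}$, the lower bound holds for all pairs of times and $Z_t(x)\ge\cM_t-\sigma(t)$. If also $\cM_t-\cM_u\ge h$, then for $v\in[s,t]$,
\[
\bX_{v,t}(x)\ge\cM_t-\sigma(t)-\cM_v\ge-g(v),\qquad g=2y\sigma-h\one_{[s,u]} .
\]
There are at most $Ce^{d(t-s+K+y)}$ lattice points. By Lemma \ref{lem:first}, the expected number with this property is at most $\exp\{Cy\log R-\beta(u)h\}$. Take $h$ to be a large multiple of $y\sigma(u)\log R$.
\end{proof}

Apply the proposition conditionally on $\mathcal F_{s_0}$, to the data $(s_0,[0,1]^d,X_{s_0}-A(s_0))$. Their size has all exponential moments. We find that $\sup_{T\le t\le2T}|\bM_t-\bM_T|$ has exponential Orlicz norm at most $C\sigma(T)\log^2T$. Summing over dyadic blocks proves all of Theorem \ref{thm:limit} except \eqref{eq:tail}.

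\subsection{Upper tail of the limit}
For large $s$, put $\theta=\beta(s)$, $v(u)=\operatorname{Var}X_u(0)$, $R=s^{2+\alpha}$, and
\[
x_s=\theta v(s)-A(s),\qquad J_s=\tfrac12\theta^2v(s)-ds .
\]
We have $v(s)\sim s\sigma(s)^2/(1-2\alpha)$, $\log s$ or $1/(2\alpha-1)$ in the three cases of \eqref{eq:tail}. Hence $x_s\to\infty$, $J_s\sim J(x_s)$, $J_s\asymp\theta x_s$ and $cs\le J_s=o(R^2)$. By \eqref{eq:rate}, for each $\varepsilon>0$ the event $|M_\infty-\bM_R|>\varepsilon x_s$ has probability smaller than any power of $e^{-J_s}$. Since $J$ is regularly varying, it suffices to prove
\[
\P(\bM_R>x_s)\le e^{-J_s+o(s)},\qquad\P(\bM_R\ge x_s-1)\ge e^{-J_s-o(s)} .
\]

For the first bound, use a grid with time mesh $R^{-3}$ in $[s,R]$, and with spatial mesh $e^{-u}R^{-2}$ at time $u$. Suppose that $\bM_R>x_s$, and consider the first time in $[s,R]$ at which $\bM\ge x_s$. By Lemma \ref{lem:gauss}, outside an event of probability $e^{-cR^2}$, there is a grid point $(u,x)$ such that $X(x)-A\le x_s$ on $[s,u)$ and $X_u(x)-A(u)\ge x_s-\sigma(u)$. By \eqref{eq:girsanov} and Lemma \ref{lem:airy}(a), a given grid point does this with probability at most
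\[
Ce^{-d(u-s)}\,\E e^{\theta(X_s(x)-A(s)-x_s)}=Ce^{-du}e^{-J_s}.
\]
The sum over the grid is at most $R^Ce^{-J_s}$.

For the second bound, let $E_x$ be the event that $X_u(x)\le\theta v(u)+\sigma(s)$ on $[s_0,s]$ and $X_s(x)\ge\theta v(s)$. Tilting and the reflection principle give $\P(E_x)\ge s^{-C}e^{-\theta^2v(s)/2}$. Since $\theta^2\sigma^2/2\ge d-\lambda$ on $[s_0,s]$, Chernoff's bound gives $\P(E_x\mid\mathcal F_w)\le e^{-d(s-w)+Cs^{1/3}}$. The argument of Step 1 now yields $\P(\bM_s\ge x_s)\ge e^{-J_s-Cs^{1/3}}$. Finally, apply Proposition \ref{prop:apriori} given $\mathcal F_s$, on a cube of side $e^{-s}$ containing the maximizer. These data have size $C\log R$ outside an event of probability $e^{-cR^2}$. Then $\bM_R\ge\bM_s-1$ with conditional probability at least $1/2$. This proves \eqref{eq:tail}. \qed

\section{Proof for Theorem \ref{thm:main}}\label{sec:main}

Let $T$ be large. We use the parameters
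\begin{gather*}
\ell=\log^3T,\qquad m\in[\ell^{10},2\ell^{10}],\qquad L=m^2,\qquad N=L^{20},\qquad n=L^{30},\\
\delta=T^{-1/4},\qquad\Delta=T^{3/4},\qquad r=T\ell^{-10},\qquad R=T^{1.1},\qquad\TT=[T-3r,T+3r].
\end{gather*}
Those in the first line are $T^{o(1)}$, and all estimates are uniform in $m$. We divide $X$ and $A$ by $\sigma(T)$. Then $\sigma=1+o(1)$ and $\beta'\asymp1/T$ on $\TT$. A quantity is \emph{negligible} if it is $O(T^{-p})$ for every $p$.

We consider data of size $4m$ with $s\le T+2r$, and two \emph{horizons} $t_1\in\TT$ and $t_2=R$, with $t_1\ge s+n$. By Proposition \ref{prop:apriori}, outside a negligible event,
\begin{equation}\label{eq:L}
|\cM_t-\cM_u|\le L\sigma(u)/4,\qquad s\le u\le t\le R .
\end{equation}
Let $\cE$ be the event that, on $[-2,2]^d$, we have $|\nabla\bX_{u,v}|\le T^2\sigma(v)e^v$ for $s_0\le u\le v\le R$, and
\begin{equation}\label{eq:proxy}
\bigl|\bX_{u,v}-\sigma(v)\bigl(W_{u,v}-\gamma(v-u)\bigr)\bigr|\le\delta\qquad\text{for }v\in\TT,\ 0\le v-u\le n .
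\end{equation}
The difference in \eqref{eq:proxy} has mean $O(nT^{-2/3})$ and variance $O(n^3T^{-2})$. So Lemma \ref{lem:gauss} and its proof give $\P(\cE^c)\le\exp(-T^{1.4})$. This remains negligible after multiplication by $e^{CR}$, so we may assume $\cE$ in all the counts below. On $\cE$, if $u\le v$ and $v\ge(s+L/2)\vee(T/3)$, then $Z_u$ varies by at most $e^{-\ell/2}$ over distances $Ce^{-v-\ell}$.

\subsection{The path of the maximizer}
Fix a horizon $t$. Let $V_t=e^{-t-\ell}(\mathbb Z^d+U)$, where $U$ is independent and uniform on $[0,1]^d$. The points of $V_t\cap\Omega$ are called \emph{sites}. Let $x_t^*$ be the site that maximizes $Z_t$; then $Z_t(x^*_t)\ge\cM_t-e^{-\ell/2}$. The path of a site is $D_u(x)=\bX_{u,t}(x)$. Call $x$ a \emph{contender} if $D(x)\ge-4L\sigma$ on $[s,t]$. By Lemma \ref{lem:first}, for local events $E_x$,
\begin{equation}\label{eq:count}
\E\,\#\{\text{contenders }x\text{ for which }E_x\text{ holds}\}\le e^{CL\log T}\sup\nolimits_x\hP(E_x).
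\end{equation}

For a horizon $t'\le t$ and $u<t'$, let $S_u(x)=\{y:e^{-u-1}\le|y-x|\le e^{-u}\}$. For $u=t'$, let $S_u(x)$ be the whole ball of radius $e^{-u}$. For $u\in[T/2,2T]\cap[s+L,t']$ put
\[
\xi^{t'}_u(x)=\max_{y\in S_u(x)}\bigl(\bX_{u,t'}(y)+\bX_{u-\ell,u}(y)-\bX_{u-\ell,u}(x)\bigr).
\]
On $\cE$,
\begin{equation}\label{eq:wall}
Z_{t'}(y)-Z_t(x)\le\xi_u^{t'}(x)-D_u(x)+e^{-\ell/2},\qquad y\in S_u(x)\cap\Omega .
\end{equation}
Events defined by $\xi_u^{t'}$ are local, with the interval $[u-\ell,u+\ell]\cap[s,t]$. Moreover
\begin{equation}\label{eq:xi}
\hP\bigl(|\xi_u^{t'}|>y\log T\bigr)\le e^{-cy},\qquad y\ge C\log T .
\end{equation}
Indeed, Proposition \ref{prop:apriori} controls the maximum of $\bX_{u,t'}$ on $S_u(x)$. The supremum of the remaining difference has Gaussian tails of order one. The tilt shifts the sum by $O(1)$, by the bounds on $k$.

Call $x$ \emph{regular} if both of the following hold:
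\begin{itemize}
\item $\xi_u^{t'}(x)\le L^2$ for all $t',u$ as above with $t'-u$ an integer;
\item $D(x)$ oscillates by at most $L|J|^{1/2}$ on every interval $J\subset[s,t]\cap[T/2,2T]$ with $1\le|J|\le T^{2/3}$.
\end{itemize}
Irregularity is covered by $T^C$ local events, each of $\hP$-probability at most $e^{-cL^2/\log T}$. By \eqref{eq:count}, the expected number of irregular contenders is negligible.

\begin{lemma}\label{lem:path}
Let $J\subset\TT\cap[s+N,t-N]$ be an interval of length at most $10\Delta$. With probability $1-O(L^{-3})$, $x_t^*$ is a regular contender at distance at least $e^{-s-N}$ from $\Omega^c$, and
\[
2L^6\le D_u(x_t^*)\le L^2\min(u-s,\,t-u,\,T^{2/3})^{1/2},\qquad u\in J .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:L}, $x_t^*$ is a contender, and hence regular, outside a negligible event. The strip of width $e^{-s-N}$ along $\partial\Omega$ has volume at most $e^{-ds+Cm-N}$. By Lemma \ref{lem:first}, the expected number of contenders in it is negligible.

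Consider the upper bound. If $t-u\le T^{2/3}$, it follows from regularity and $D_t=0$. If $u-s\le T^{2/3}$, use regularity and $D_s\le\max_\Omega\bX_{s,t}\le L$, which is \eqref{eq:L} with $F=0$. Otherwise, a violation forces $D\ge L^2T^{1/3}/2$ on an interval with integer endpoints and length at least $T^{2/3}/2$. Including this in the function $g$ of Lemma \ref{lem:first} gains a factor $e^{-cL^2}$ in \eqref{eq:count}.

For the lower bound, condition on $U$. Let $E_x$ be the event that $x_t^*=x$, that $x$ is a regular contender, and that $\min_JD(x)<2L^6$. For $1\le j\le L^3$, let $\phi\ge0$ be continuous, equal to $3jL^6$ on $J$, and equal to $0$ outside the $N$-neighbourhood of $J$. On each of the two ramps take $\phi'/\sigma^2$ constant.

Shift the noise so that $\dd X_v(y)$ changes by $-\phi'(v)k(e^v(y-x))\dd v$. Then $D(x)$ becomes $D(x)+\phi$, and $Z_t(x)$ is unchanged. Every other $Z_t(y)$ changes by
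\[
\int\phi(v)\,\partial_vk(e^v(y-x))\,\dd v\le0 .
\]
So the image $E_{x,j}$ of $E_x$ lies in $\{x_t^*=x,\ \min_JD(x)-3jL^6\in[-5L,2L^6]\}$. These events are disjoint for distinct pairs $(x,j)$. By the Cameron--Martin formula,
\[
\P(E_{x,j})=\E\Bigl[\exp\Bigl\{-\int\beta'\phi-\int\frac{\phi'}{\sigma^2}\dd D-\frac12\int\frac{\phi'^2}{\sigma^2}\Bigr\};E_x\Bigr].
\]
On $E_x$ the three terms are $O(L^9\Delta/T)$, $O(L^{10}N^{-1/2})$ and $O(L^{18}/N)$. All are bounded, so $1\ge\sum_{x,j}\P(E_{x,j})\ge cL^3\sum_x\P(E_x)$.
\end{proof}

\subsection{Factorization of the winning probability}
We treat two cases together.
\begin{itemize}
\item[(I)] Both horizons compete, with shifts $|z_1|,|z_2|\le L$. Horizon $i$ \emph{wins} if $\cM_{t_i}+z_i$ is the larger value; ties go to $i=1$.
\item[(II)] Only $t_2=R$ takes part, with $z_2=0$, and it always wins. The data are $(s_0,[0,1]^d,0)$.
\end{itemize}
Fix a participating horizon $t=t_i$ and times $a<b$ in $\TT$ with $a\ge s+2N$. In case (I) we require $t_1,b\in(a,a+9\Delta]$, and $b=t_1-2N$ if $i=1$. In case (II) we require $b\ge a+6\Delta$. Put $I(h)=[L^6,2L^2(h\wedge T^{2/3})^{1/2}]$. We split the field around a site $x$ into three parts.

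\emph{The near part.} For $u\in[b,t]$ define
\[
(Y_u,\varsigma(u))=\begin{cases}\bigl(\sigma(t)(W_{u,t}-\gamma(t-u)),\ \sigma(t)\bigr),&i=1,\\ \bigl(\bX_{u,t},\ \sigma(u)\bigr),&i=2.\end{cases}
\]
Call $x\in V_t$ a \emph{peak} if $Y_b(x)>Y_b(y)$ for all other $y\in V_t$ with $|y-x|\le e^{-b-\ell}$, if $Y(x)\ge-2L\varsigma$ on $[b,t]$, and if $Y_b(x)/\varsigma(b)\in I(t-b)$. The finite measure
\[
\nu(\dd w)=e^{d(t+\ell-b)}e^{\beta(b)w}\,\P(x\text{ is a peak},\ Y_b(x)\in\dd w)
\]
depends neither on $x$ nor on the data.

\emph{The far part.} Let $H_x$ be the larger of
\[
\max_j\ \max_{y\in\Omega,\ |y-x|\ge e^{-a+\ell}}\bigl(Z_{t_j}(y)+z_j\bigr)\qquad\text{and}\qquad\max_{s\le u\le a}\bigl(Z_u(x)-2L\sigma(u)\bigr),
\]
where $j$ runs over the participants. With $\Omega'=\{x:\operatorname{dist}(x,\Omega^c)\ge e^{-a+\ell}\}$, put
\[
\mu(\dd v)=e^{da}e^{-\beta(a)v}\one_{I(a-s)}(v)\int_{\Omega'}\P\bigl(H_x-Z_a(x)\le v\bigr)\dd x\ \dd v .
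\]
The measure $\mu$ does not depend on $i$ or on $b$.

\emph{The middle part.} Let $\widetilde D_u=\bX_{u,b}(x)+Y_b(x)$ for $u\in[a,b]$. On $\cE$ we have $|\widetilde D-D|\le\delta$, and $\widetilde D=D$ if $i=2$. In case (I), let $\cG^+=\cG^-=\{\min_{[a,b]}\widetilde D\ge L^3\}$. In case (II), put $a'=a+\Delta$, $b'=b-\Delta$ and
\begin{gather*}
\Xi=\max\bigl\{\bX_{a',R}(y):e^{-b'+\ell}\le|y-x|\le e^{-a'-\ell}\bigr\}-D_{a'},\\
\cW^\pm=\Bigl\{\min_{[a',b']}D\ge-3\ell,\ \Xi\le\pm9\delta\Bigr\},\qquad
\cG^\pm=\cW^\pm\cap\{D\ge L^3\text{ on }[a,a']\cup[b',b]\}.
\end{gather*}

\begin{lemma}\label{lem:factor}
Put $z^\pm=z_i\pm9\delta$ and
\[
\Sigma^\pm=e^{\beta(a)z^\pm}\iint\mu(\dd v)\,G^{\cG^\pm}_{a,b}(v-z^\pm,w)\,\nu(\dd w).
\]
Then $\Sigma^--CL^{-3}\le\P(i\text{ wins})\le\Sigma^++CL^{-3}$.
\end{lemma}

\begin{proof}
Let $\mathcal N^\pm$ count the peaks $x\in V_t\cap\Omega'$ for which $\cG^\pm$ holds and
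\[
\widetilde D_a+z^\pm\in I(a-s),\qquad\widetilde D_a+z^\pm\ge H_x-Z_a(x).
\]
Because of the truncation, the following three objects use disjoint regions of the noise: the variable $H_x-Z_a(x)$; the increments of $\widetilde D$, together with the maximum in $\Xi$ in case (II); and the near part. They are therefore independent. Averaging over $U$ turns the sum over $x$ into $e^{d(t+\ell)}\int_{\Omega'}\dd x$. Applying \eqref{eq:girsanov} on $[a,b]$ gives $\E\mathcal N^\pm=\Sigma^\pm$.

\emph{Upper bound.} Suppose that $i$ wins, and that $\cE$ and \eqref{eq:L} hold. Suppose also that $x^*=x^*_t$ is as in Lemma \ref{lem:path} on $[a,b]$ in case (I), and on $[a,a']$ and $[b',b]$ in case (II). In case (II) the data have bounded size, so by Proposition \ref{prop:apriori} we may also assume that $D(x^*)\ge-2\ell$ on $\TT$. We show that $\mathcal N^+\ge1$.

By regularity, $D(x^*)\ge L^6$ on $[b-1,b+3\ell]$. So \eqref{eq:wall} gives $Z_t(y)\le Z_t(x^*)-1$ for $e^{-b-2\ell}\le|y-x^*|\le e^{-b}$. Let $x$ maximize $Y_b$ over the sites of $B(x^*,2e^{-b-\ell})$. On that ball, $Y_b$ differs from $Z_t-Z_b(x^*)$ by at most $\delta\one_{\{i=1\}}+e^{-\ell/2}$. Hence
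\[
|x-x^*|\le e^{-b-2\ell},\qquad Z_t(x)\ge\cM_t-2\delta\one_{\{i=1\}}-3e^{-\ell/2},
\]
and $\widetilde D(x)=D(x^*)+O(\delta)$ on $[a,b]$. Together with \eqref{eq:L}, this shows that $x\in\Omega'$ is a peak, that $\cG^+$ holds, and that $\widetilde D_a+z^+\in I(a-s)$. Finally,
\[
Z_a(x)+\widetilde D_a+z^+\ge\cM_t+z_i\ge H_x,
\]
because $i$ wins and \eqref{eq:L} holds. So $x$ is counted.

\emph{Lower bound.} On $\cE$, a site $x$ counted by $\mathcal N^-$ satisfies
\begin{equation}\label{eq:margin}
Z_t(x)+z_i\ge H_x+8\delta .
\end{equation}
It is a contender: use \eqref{eq:margin} on $[s,a]$, the event $\cG^-$ on $[a,b]$, and the peak condition on $[b,t]$. We may therefore discard irregular sites, at negligible cost in expectation.

A regular counted site satisfies $Z_t(x)>Z_t(y)$ for all $y\in\Omega$ with $|y-x|\ge e^{-b-\ell}$. For far points this is \eqref{eq:margin}. For the points in the definition of $\Xi$ it follows from $\cW^-$. For the other points it follows from \eqref{eq:wall}, since $D\ge L^3/2$ within distance $2\ell$ of any time at which $\widetilde D\ge L^3$. Distinct peaks are more than $e^{-b-\ell}$ apart. Hence there is at most one regular counted site. This settles case (II).

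In case (I), suppose that such a site $x$ exists and that $i$ does not win. By \eqref{eq:margin}, both $x^*_{t_1}$ and $x^*_{R}$ lie within $e^{-a+\ell}$ of $x$. Apply Lemma \ref{lem:path} to $x^*_R$ with $J=[a-2\ell,t_1]$. Outside an event of probability $O(L^{-3})$, \eqref{eq:wall} with $t'=t_1$ then gives $Z_{t_1}(x^*_{t_1})\le\cM_R-L^6$. This contradicts \eqref{eq:L}.
\end{proof}

\subsection{The logistic law}
In case (I), use the same time $a$ for both horizons, and write $b_i,\nu_i$ for their other parameters. Suppose that there are positive functions $f,g_1,g_2$ such that
\begin{equation}\label{eq:rankone}
G^{L^3}_{a,b_i}(v-z,w)=(1+O(L^{-3}))f(v)g_i(w)
\end{equation}
for $v\in I(a-s)$, $|z|\le2L$ and $w\in\operatorname{supp}\nu_i$. Then Lemma \ref{lem:factor} gives
\[
\P(i\text{ wins})=\mu(f)\,e^{\beta(a)z_i}\nu_i(g_i)+O(L^{-3}).
\]
The two probabilities sum to one, which eliminates $\mu(f)$. Take $z_1=z$ and $z_2=0$, and put $\theta=\log(\nu_2(g_2)/\nu_1(g_1))$. We obtain
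\begin{equation}\label{eq:logit}
\P(\cM_R-\cM_{t_1}\le z)=\frac1{1+e^{\theta-\beta(a)z}}+O(L^{-3}),\qquad|z|\le L .
\end{equation}
By \eqref{eq:L}, $\theta$ is finite and $|\theta|\le\beta(a)L/2$. Integrate \eqref{eq:logit}, using Proposition \ref{prop:apriori} for $|z|>L$. This gives
\begin{equation}\label{eq:mean}
\beta(a)\,\E[\cM_R-\cM_{t_1}]=\theta+O(L^{-2}).
\end{equation}

We apply this twice, with the same two normalizing constants. For $t\in[T,T+2r]$, let
\[
\kappa(t)=\nu_2(\psi_{b_2})\qquad\text{with }b_2=t+3\Delta .
\]
For the first horizon, the near part is defined from $W$ alone, in units of $\sigma(t_1)$. The law of $W$ is invariant under $(u,x)\mapsto(u+h,e^{-h}x)$. By \eqref{eq:asym}, there is therefore a number $\kappa_0$, independent of $t_1\in\TT$, such that
\[
\int w\,\nu_1(\dd w)=\sigma(t_1)\kappa_0\,(1+O(T^{-1/2})).
\]

\emph{First application.} Fix $s\ge s_0$, condition on $\mathcal F_s$, and use the data $(s,[0,1]^d,X_s-A(s))$. Their size is at most $4m$ outside a negligible event. Let $t_1=t\in[T,T+2r]$, $a=t-3\Delta$ and $b_2=t+3\Delta$. By \eqref{eq:shift}, Lemma \ref{lem:airy}(b) and \eqref{eq:psi}, condition \eqref{eq:rankone} holds with
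\[
f=\psi_a,\qquad g_1(w)=\psi_t'(0)w,\qquad g_2=\psi_{b_2}.
\]
By \eqref{eq:rate}, $\cM_R$ is within $T^{-\alpha/20}$ of $M_\infty$ in $L^1$. Define
\[
\Theta(t)=\beta(t)\,\E[M_\infty-\bM_t].
\]
This function does not depend on the auxiliary parameters or on our choice of units. Since $\sigma(t)\psi_t'(0)=\sqrt{2\beta'(t)}$, \eqref{eq:mean} gives
\begin{equation}\label{eq:Theta}
\Theta(t)=\log\frac{\kappa(t)}{\kappa_0\sqrt{2\beta'(t)}}+O(L^{-2}),\qquad t\in[T,T+2r].
\end{equation}
Also, \eqref{eq:logit} gives
\begin{equation}\label{eq:logistic}
\beta(T)(M_\infty-\bM_T)-\Theta(T)\Longrightarrow\mathcal L,
\end{equation}
conditionally on $\mathcal F_s$ for each fixed $s$. Since $\bM_s\to M_\infty$, the convergence holds jointly with $M_\infty$, with independent limits.

\emph{Second application.} Take any data of size $4m$ with $s\in[T,T+2r]$. Let $t_1=s+n$, $a=s+2N$ and $b_2=s+3\Delta$. Now $v=O(L^{12})$, and $w=O(L^{12})$ on the support of $\nu_1$. On $[a,b_1]$, the weight $e^{\int(\lambda-\beta'D)}$ has mean $1+O(T^{-1/2})$ under the positive bridge; for the lower bound use Jensen's inequality. The reflection principle for $i=1$, and Lemma \ref{lem:airy}(b) for $i=2$, give \eqref{eq:rankone} with
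\[
f(v)=v,\qquad g_1(w)=\sqrt{2/\pi}\,(\sigma(s)^2n)^{-3/2}w,\qquad g_2=\psi_s'(0)\psi_{b_2}.
\]
Combining \eqref{eq:mean}, \eqref{eq:Theta} and \eqref{eq:asym}, we get
\begin{equation}\label{eq:local}
\beta(s)\,\E[\cM_R-\cM_{s+n}]=\Theta(s)-\log(s/\alpha)+\log\bigl(\gamma\sqrt{2\pi}\,n^{3/2}\bigr)+O(L^{-2}).
\end{equation}

\subsection{The centering}
It remains to find $\Theta$. Let $(\rho_v)_{v\in\R}$ be a two-sided three-dimensional Bessel process with $\rho_0=0$, independent of the noise. Put $\dd\widetilde W_v(y)=\dd W_v(y)-k(e^vy)\dd W_v(0)$; this field is independent of $W(0)$. On $\Omega_m=\{e^{-m}\le|y|\le e^m\}$ define, with the untruncated kernel,
\begin{gather}
\Psi(y)=\int_{-2m}^{2m}\Bigl(\dd\widetilde W_v(y)-\bigl(1-k(e^vy)\bigr)(\gamma\,\dd v-\dd\rho_v)\Bigr)-\rho_{2m},\notag\\
\mathsf e(m)=\gamma\,\E\max_{\Omega_m}\bigl(\Psi+W_{2m,2m+n}-\gamma n\bigr)+\log\bigl(\gamma\sqrt{2\pi}\,n^{3/2}\bigr),\qquad n=m^{60}.\label{eq:em}
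\end{gather}
The number $\mathsf e(m)$ depends only on $m$ and $d$. For $\tau\in[T,T+2r]$, let $\zeta_\tau$ be the maximum $\cM_R$ for the data
\begin{equation}\label{eq:bessel}
s=\tau+2m,\qquad\Omega=e^{-\tau}\Omega_m,\qquad F(y)=\sigma(\tau)\Psi(e^\tau y).
\end{equation}
These data are independent of the noise after time $s$. They have size $4m$ outside a negligible event, which also contributes negligibly to expectations by Proposition \ref{prop:apriori}.

\begin{lemma}\label{lem:drift}
We have $|\E\zeta_\tau|\le3\ell$ and, for $t\in[T,T+2r]$,
\[
\log\frac{\kappa(t)}{\kappa(T)}=\int_T^t\beta'(\tau)\,\E\zeta_\tau\,\dd\tau+O(\ell^{-13}).
\]
\end{lemma}

\begin{proof}
Use case (II) with $a=T-3\Delta$ and $b=t+3\Delta$. Then $G^{\cG^\pm}_{a,b}=G^{L^3}_{a,a'}G^{\cW^\pm}_{a',b'}G^{L^3}_{b',b}$, and the middle operator has bounded $L^2$ norm. By Lemma \ref{lem:airy}(b), \eqref{eq:shift} and \eqref{eq:psi},
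\[
\Sigma^\pm=\mu(\psi_a)\,\kappa(t)\bigl(\omega^\pm+O(L^{-3})\bigr),\qquad\omega^\pm=\langle\psi_{a'},G^{\cW^\pm}_{a',b'}\psi_{b'}\rangle .
\]
The winning probability is $1$, and $\mu(\psi_a)$ does not depend on $t$. By Lemma \ref{lem:factor}, it suffices to prove the bound on $\E\zeta_\tau$ and
\begin{equation}\label{eq:omega}
\omega^\pm=1-\int_T^t\beta'(\tau)\,\E\zeta_\tau\,\dd\tau+O(\ell^{-13}).
\end{equation}

Take $x=0$. Define a finite measure $\bG$ by giving $D_{a'}$ Lebesgue measure, giving the noise the law $\hP$, and inserting the weight
\[
\psi_{a'}(D_{a'})\,\psi_{b'}(D_{b'})\,e^{\int_{a'}^{b'}(\lambda-\beta'D)}\,\one_{\{h\ge-3\ell\}},\qquad h=\min_{[a',b']}D .
\]
Then $\omega^\pm=\bG(\Xi\le\pm9\delta)$. As in Lemma \ref{lem:first}, $\bG(E)\le C\hP(E)$ for local $E$. The event $\cE^c$ is $\bG$-negligible by Cauchy--Schwarz. So, by \eqref{eq:xi}, outside a negligible set the shell $S_u(0)$ contributes at most $\ell+1-D_u$ to $\Xi$, for all $u$ in a unit grid. Shells with $D_u\ge2\ell$ can therefore be ignored. In particular, $h\ge3\ell$ implies $\Xi\le-9\delta$.

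\emph{Step 1: the minimum of the path.} Let $\tau$ be the time of the minimum, and put $\beta_*=\beta(b')-\beta(a')=O(\ell^{-10})$. By \eqref{eq:shift}, \eqref{eq:psi} and \eqref{eq:adiabatic},
\begin{equation}\label{eq:minlaw}
\bG(h\ge h_0)=e^{-h_0\beta_*}+O(T^{-1/6}),\qquad|h_0|\le3\ell .
\end{equation}
We use the classical decomposition of Brownian motion at its minimum \cite{Im}. For a standard Brownian motion on $[0,S]$ started at $v$, the time of the minimum, the minimum and the endpoint have joint density
\[
\tfrac12\,\partial_2p_\tau(v-h,0)\,\partial_1p_{S-\tau}(0,w-h),
\]
where $p$ is the heat kernel killed at $0$. Given these, the two sides are independent Bessel(3) bridges. Change time and insert the weight. Lemma \ref{lem:airy}(b) shows that, for $\tau\in[T,t]$ and $|h|<3\ell$, the $\bG$-density of $(\tau,h)$ is
\begin{equation}\label{eq:density}
(1+O(T^{-1/6}))\,e^{-h\beta_*}\tfrac12\sigma(\tau)^2\psi_\tau'(0)^2=(1+O(T^{-1/6}))\,e^{-h\beta_*}\beta'(\tau).
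\end{equation}
Integrating and comparing with \eqref{eq:minlaw}, we get $\bG(|h|<3\ell,\ \tau\notin[T,t])=O(T^{-1/6})$.

\emph{Step 2: the path near its minimum.} Condition on $\tau\in[T,t]$ and on $h\in(-3\ell,3\ell)$. Put $s=\tau+2m$ and $g_u=G_{u,b'}\psi_{b'}(\cdot+h)$. Relative to a time-changed Bessel(3) process started at $0$, the path $P=D-h$ on $[\tau,s]$ has density
\[
e^{\int_\tau^s(\lambda-\beta'P)}\frac{g_s(P_s)}{P_s\,g_\tau'(0)} .
\]
By Lemma \ref{lem:airy}(b), this is $1+O(T^{-1/6})$ when $\max P\le T^{0.1}$. Next, suppose that $P_{\tau+m/2}=w\le T^{0.1}$. By \eqref{eq:shift} and the same lemma, the conditional probability that $P$ is below $5\ell$ at some later time is $O(\ell/w+\ell\beta_*+T^{-1/6})$. Also $\E\rho_{m/2}^{-1}=O(m^{-1/2})$. The same statements hold to the left of $\tau$.

Hence, with conditional probability $1-O(\ell^{-4})$, we have $D_u\ge2\ell$ for $|u-\tau|\ge m/2$, and under a coupling
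\[
|D_{\tau+v}-h-\sigma(\tau)\rho_v|\le T^{-1/3},\qquad|v|\le2m .
\]
On this event, only the points of $e^{-\tau}\Omega_m$ matter in $\{\Xi\le\pm9\delta\}$.

\emph{Step 3: the field near the minimum.} For such a point $y$, on $\cE$,
\begin{multline*}
\bX_{a',R}(y)-D_{a'}=\bX_{s,R}(y)-D_s+O(T^2e^{-m})\\
+\int_{\tau-2m}^s\Bigl(\sigma(v)\dd\widetilde W_v(y)-\bigl(1-k(e^vy)\bigr)\bigl(A'(v)\dd v-\dd D_v\bigr)\Bigr).
\end{multline*}
The field $\widetilde W$, and the field $\bX_{s,R}$ on this shell, are independent of $D$ and unaffected by the tilt. Replace $\sigma(v)$ by $\sigma(\tau)$, $A'$ by $\gamma\sigma(\tau)$, and $D$ by the Bessel process, integrating by parts for the last replacement. By scale invariance, the maximum over the shell can be coupled to lie within $\delta$ of $\zeta_\tau-h$, outside a further negligible event.

The same formula bounds $\zeta_\tau$. Its part from the $j$th unit shell can be written as $\xi-\sigma(\tau)\rho_j$ plus an error, where $\xi$ satisfies \eqref{eq:xi}. The error is at most $1$ plus a constant times the largest oscillation of $\rho$ and of a Brownian motion over unit intervals of $[-2m,2m]$. Use $\rho\ge0$ for an upper bound, and $j=0$ for a lower bound. We find that $|\zeta_\tau|\le2\ell$ outside a negligible event. Thus $|\E\zeta_\tau|\le3\ell$.

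Finally, subtract $\bG(h\ge0)=1+O(T^{-1/6})$ from $\omega^\pm$ and use \eqref{eq:density}:
\[
\omega^\pm-1=\int_T^t\beta'(\tau)\Bigl[\int_{-3\ell}^{3\ell}\bigl(\P(\zeta_\tau\le h)-\one_{\{h\ge0\}}\bigr)\dd h+O(\ell^{-3})\Bigr]\dd\tau+O(T^{-1/6}).
\]
The inner integral is $-\E\zeta_\tau$ up to a negligible error, and $\int_T^t\beta'=O(\ell^{-10})$. This proves \eqref{eq:omega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:drift} and \eqref{eq:Theta}, $\Theta=\Theta(T)+O(\ell^{-9})$ on $[T,T+2r]$. For $\tau\in[T,T+r]$, apply \eqref{eq:local} to the data \eqref{eq:bessel}. Evaluating $\E\cM_{s+n}$ by \eqref{eq:proxy} and scale invariance gives
\[
\beta(\tau)\,\E\zeta_\tau=\mathsf e(m)+\Theta(T)-\log(T/\alpha)+O(\ell^{-9}).
\]
Insert this in Lemma \ref{lem:drift}, and use \eqref{eq:Theta} and \eqref{eq:asym}:
\[
\Theta(T+r)-\Theta(T)=\frac rT\Bigl[\alpha\bigl(\mathsf e(m)+\Theta(T)-\log(T/\alpha)\bigr)+\frac{1-\alpha}2+O(\ell^{-3})\Bigr].
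\]
In terms of $\varphi(T)=\Theta(T)-\log(T/\alpha)-\frac{1+\alpha}{2\alpha}$, this reads
\begin{equation}\label{eq:recursion}
\varphi(T+r)-\varphi(T)=\frac{\alpha r}T\bigl(\varphi(T)+\mathsf e(m)+O(\ell^{-3})\bigr).
\end{equation}
Neither $\varphi$ nor $r$ depends on $m\in[\ell^{10},2\ell^{10}]$, and $T$ is arbitrary. Hence $|\mathsf e(m')-\mathsf e(m)|\le Cm^{-3/10}$ for all large $m$ and all $m'\in[m,2m]$. So $\mathsf e(m)$ converges to a finite limit $\mathsf e_\infty$, which depends only on $d$.

Let $\varepsilon>0$, and suppose that $|\varphi(T_0)+\mathsf e_\infty|\ge\varepsilon$ for some sufficiently large $T_0$. Put $T_{j+1}=T_j+r(T_j)$. By \eqref{eq:recursion}, each step multiplies $|\varphi+\mathsf e_\infty|$ by at least $1+\alpha r(T_j)/(2T_j)$. So it grows at least like $T_j^{\alpha/3}$. But $\Theta(T)=O(\log^2T)$ by \eqref{eq:rate}. Therefore $\varphi\to-\mathsf e_\infty$, that is,
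\[
\Theta(T)=\log\frac T\alpha+\frac1{2\alpha}+\frac12-\mathsf e_\infty+o(1).
\]
The theorem follows from \eqref{eq:logistic}, \eqref{eq:asym} and the symmetry of $\mathcal L$.
\end{proof}

\section{Proof for Theorem \ref{thm:bbm}}\label{sec:bbm}

We run the same proof with $d=1$ and $\sigma=\sigma_\alpha$, and check the places where the geometry of the field was used.

\emph{Dictionary.} Data of size $K$ are now a nonempty set $\Omega$ of at most $e^K$ particles at time $s$, with arbitrary positions $F$. The sites are their descendants at time $t$. The variable $Z_u(x)$ is the position of the ancestor of $x$ at time $u$, minus $A(u)-A(s)$. We set $|x-y|=e^{-u}$ if the two lines of descent split at time $u$, and $|x-y|=\infty$ if they start from different particles.

By the many-to-one formula, an expected sum over sites equals $e^{t-s}\sum_\Omega$ of an expectation for a spine. The spine moves as one particle and emits independent cooling BBMs at rate $2$. Formula \eqref{eq:girsanov} and Lemma \ref{lem:first} apply to it. No truncation, lattice, gradient or boundary estimate is needed. The modulus of continuity in time and \eqref{eq:proxy} follow from Gaussian tails and the many-to-one formula.

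\emph{Section \ref{sec:limit}.} In the two second moment bounds, the many-to-two formula replaces the spatial integral. The pairs that split at time $w$ contribute $2e^{t-w}\sup\P(E_x\mid\mathcal F_w)\,\dd w$ times the first moment, at most. This gives the same estimates. In Step 2 of Proposition \ref{prop:apriori}, use the descendants at time $u+2y$ of the leading particle at time $u$. Their number is geometric with mean $e^{2y}$. With probability $1-Ce^{-y}$, there are at least $e^{y/2}$ of them and all have recentered displacement at least $-Cy\sigma(u)$.

\emph{Lemmas \ref{lem:path} and \ref{lem:factor}.} Let $\xi_u^{t'}$ be the maximum of $Z_{t'}(y)-Z_u(x)$ over the particles that leave the spine during $[u,u+1]$, and let $\xi_{t'}^{t'}=0$. Then \eqref{eq:wall} and the upper tail in \eqref{eq:xi} hold, and these two lemmas use only that tail. The Cameron--Martin shift acts on the spine. It lowers a subtree emitted at time $u$ by $\phi(u)\ge0$, as required. The far, middle and near parts are independent, because they use disjoint time intervals of the spine and of its emissions. In $\mu$, replace $e^{da}\int_{\Omega'}\dd x$ by $e^{a-s}\sum_\Omega$. In $\nu$, replace $e^{d(t+\ell-b)}$ by $e^{t-b}$. Time homogeneity of standard BBM replaces scale invariance.

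\emph{Lemma \ref{lem:drift}.} The pair $(\Omega_m,\Psi)$ becomes the following configuration at time $2m$. At rate $2$ during $[-m,m]$, a standard BBM with drift $-\sqrt2$ starts from $-\rho_v$, where $v$ is its starting time. We condition on there being at least one such BBM; the excluded event is negligible. The expected population is $O(e^{3m})$, so these data have size $4m$ outside a negligible event. For the lower bound on $\zeta_\tau$, apply Proposition \ref{prop:apriori} to a subtree emitted at a time $|v|\le\log^2T$. Outside a negligible event, there is one, and $\rho_v\le\log^2T$. The rest of the proof is unchanged. \qed

\appendix
\section{Uniform Gaussian estimates}

\begin{lemma}\label{lem:gauss}
Let $\bX$ be the truncated field and $\bX^\circ$ the original one. Take suprema over $x\in[-2,2]^d$ and $s_0\le u\le v\le R$. For $y\ge C\sqrt R$, each of
\[
\sup\frac{|\nabla\bX_{u,v}(x)|}{\sigma(v)e^v},\qquad
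R\sup_{v-u\le R^{-3}}\frac{|\bX_{u,v}(x)|}{\sigma(v)},\qquad
e^R\sup|\bX_{u,v}(x)-\bX^\circ_{u,v}(x)|
\]
exceeds $y$ with probability at most $e^{-cy^2}$.
\end{lemma}

\begin{proof}
Each is the supremum of the modulus of a Gaussian process with bounded mean and variance. For the first, use $\int_{s_0}^v\sigma(w)^2e^{2w}\dd w\le C\sigma(v)^2e^{2v}$. For the third, truncation changes $q$ by at most $Ce^{-cR^2}$ in $H^1$. In each case the canonical distance is at most $e^{CR}$ times the square root of the Euclidean distance between parameters. Dudley's bound makes the expected supremum $O(\sqrt R)$, and the Borell--TIS inequality \cite{AT} finishes the proof.
\end{proof}

\section{Airy estimates}

By the Feynman--Kac formula, $G$ is the propagator of $\mathcal H_u=\frac12\sigma(u)^2\partial_v^2-\beta'(u)v+\lambda(u)$ on $L^2(\R_+)$, with Dirichlet boundary condition. Put $V=2\beta'/\sigma^2$, so that $V^{-1/3}\asymp\sigma(u)u^{1/3}$. The normalized eigenfunctions and the eigenvalues of $\mathcal H_u$ are
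\[
\psi^V_j(v)=V^{1/6}\frac{\operatorname{Ai}(V^{1/3}v-\alpha_j)}{\operatorname{Ai}'(-\alpha_j)},\qquad\lambda-\tfrac12\alpha_j\sigma^2V^{2/3}.
\]
We have $|\psi_j^V(v)|\le\sqrt V\,v$ and $\alpha_j\asymp j^{2/3}$; see \cite[Appendix A]{MZ}. By \eqref{eq:asym}, the top eigenvalue is $O(u^{-4/3})$, and the spectral gap is of order $u^{-2/3}$.

Write $\psi_u=\psi_1^{V(u)}$, extended by zero to $\R_-$. The usual asymptotics of $\operatorname{Ai}$ give, for $0<v\le\sigma(u)u^{0.34}$,
\begin{equation}\label{eq:psi}
\psi_u'(0)=\sqrt V,\quad\|\psi_u'\|_2\le CV^{1/3},\quad
\Bigl|\frac{\psi_u'(v)}{\psi_u(v)}-\frac1v\Bigr|\le\frac{Cu^{-0.33}}{\sigma(u)},\quad
\psi_u(v)\ge\sqrt V\,v\,e^{-Cu^{0.01}} .
\end{equation}
The next lemma follows the eigenfunction method of \cite{MZ,Xie}. We need it with relative errors.

\begin{lemma}\label{lem:airy}
Let $s_0\le s\le t$.
\begin{itemize}
\item[(a)] $\|G_{s,t}\|_{2\to2}\le\exp(C\int_s^tu^{-4/3}\dd u)$, and $\|G_{s,t}f\|_\infty\le C(\|f\|_\infty+\sigma(s)^{-1/2}\|f\|_2)$.
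\item[(b)] If $s+3s^{0.7}\le t\le2s$ and $0<v,w\le\sigma(s)s^{0.34}$, then
\begin{gather*}
\|G_{s,t}(v,\cdot)/\psi_s(v)-\psi_t\|_2+\|G_{s,t}(\cdot,w)/\psi_t(w)-\psi_s\|_2\le Cs^{-1/6},\\
G_{s,t}(v,w)=(1+O(s^{-1/6}))\,\psi_s(v)\psi_t(w).
\end{gather*}
\item[(c)] If $t\le2s$ and $I=[0,\sigma(s)]$, then $\langle\one_I,G_{s,t}\one_I\rangle\ge s^{-C}$.
\end{itemize}
\end{lemma}

\begin{proof}
The first bound in (a) follows from the bound on the top eigenvalue. For the second, dominate $G$ by a constant times the heat kernel during the first unit of time.

We next show that
\begin{equation}\label{eq:adiabatic}
\|G_{s,t}\psi_t-\psi_s\|_2+\|G_{s,t}^*\psi_s-\psi_t\|_2\le Cs^{-1/6}.
\end{equation}
The function $g_u=G_{u,t}\psi_t-\psi_u$ has bounded norm and vanishes at $u=t$. It solves $-\partial_ug_u=\mathcal H_ug_u+\mathcal H_u\psi_u+\partial_u\psi_u$. By scaling, $\|\partial_u\psi_u\|_2\le C/u$, and $\partial_u\psi_u$ is orthogonal to $\psi_u$. Let $g_u^\perp$ be the part of $g_u$ orthogonal to $\psi_u$. Then
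\[
-\tfrac12\partial_u\|g_u\|_2^2\le-cu^{-2/3}\|g_u^\perp\|_2^2+Cu^{-1}\|g_u^\perp\|_2+Cu^{-4/3}\le Cu^{-4/3}.
\]
Integration bounds the first term of \eqref{eq:adiabatic}. The forward equation bounds the second in the same way.

Now let $s'-s\le3s^{0.7}$. On $[s,s']$, $V$ lies between two constants $V_\pm=V(s)(1+O(s^{-0.3}))$. By monotonicity in the potential, $G_{s,s'}(v,w)$ lies between the two kernels
\begin{equation}\label{eq:frozen}
e^{\int_s^{s'}\lambda}\sum_{j\ge1}e^{-\alpha_j\Lambda_\pm}\psi_j^{V_\pm}(v)\psi_j^{V_\pm}(w),\qquad\Lambda_\pm=V_\pm^{2/3}\int_s^{s'}\frac{\sigma^2}2 .
\end{equation}
Here $\int_s^{s'}\lambda-\alpha_1\Lambda_\pm=O(s^{-1/4})$.

Take $s'=s+s^{0.7}$, so that $\Lambda_\pm\asymp s^{1/30}$. By the last bound in \eqref{eq:psi}, the terms with $j\ge2$ have $L^2(\dd w)$ norm at most $e^{-cs^{1/30}}\psi_s(v)$. By the third bound, $\psi_1^{V_\pm}(v)=(1+O(s^{-1/4}))\psi_s(v)$. Hence
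\[
\|G_{s,s'}(v,\cdot)/\psi_s(v)-\psi_{s'}\|_2\le Cs^{-1/4}.
\]
With (a) and \eqref{eq:adiabatic}, this gives the first $L^2$ bound in (b), in fact whenever $t\ge s+s^{0.7}$. The second is symmetric. The pointwise estimate follows by composing the two at the midpoint of $[s,t]$.

Part (c) follows from (b) if $t\ge s+3s^{0.7}$. Otherwise, use the lower kernel in \eqref{eq:frozen}. All terms of its quadratic form are nonnegative, and the first is at least $s^{-C}$.
\end{proof}

\begin{thebibliography}{NRR15}
\bibitem[AT07]{AT} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.
\bibitem[BL18]{BL} M. Biskup and O. Louidor, Full extremal process, cluster law and freezing for the two-dimensional discrete Gaussian free field, \emph{Adv. Math.} 330 (2018).
\bibitem[Bra83]{Br} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, \emph{Mem. Amer. Math. Soc.} 44 (1983).
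\bibitem[BDZ16]{BDZ} M. Bramson, J. Ding and O. Zeitouni, Convergence in law of the maximum of the two-dimensional discrete Gaussian free field, \emph{Comm. Pure Appl. Math.} 69 (2016).
\bibitem[DRZ17]{DRZ} J. Ding, R. Roy and O. Zeitouni, Convergence of the centered maximum of log-correlated Gaussian fields, \emph{Ann. Probab.} 45 (2017).
\bibitem[FZ12]{FZ} M. Fang and O. Zeitouni, Slowdown for time inhomogeneous branching Brownian motion, \emph{J. Stat. Phys.} 149 (2012).
\bibitem[Imh84]{Im} J.-P. Imhof, Density factorizations for Brownian motion, meander and the three-dimensional Bessel process, and applications, \emph{J. Appl. Probab.} 21 (1984).
\bibitem[LS87]{LS} S. Lalley and T. Sellke, A conditional limit theorem for the frontier of a branching Brownian motion, \emph{Ann. Probab.} 15 (1987).
\bibitem[Mad15]{Mad} T. Madaule, Maximum of a log-correlated Gaussian field, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015).
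\bibitem[MZ16]{MZ} P. Maillard and O. Zeitouni, Slowdown in branching Brownian motion with inhomogeneous variance, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).
\bibitem[Mal15]{Mal} B. Mallein, Maximal displacement of a branching random walk in time-inhomogeneous environment, \emph{Stochastic Process. Appl.} 125 (2015).
\bibitem[NRR15]{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Power-like delay in time inhomogeneous Fisher--KPP equations, \emph{Comm. Partial Differential Equations} 40 (2015).
\bibitem[Pfi81]{Pf} C.-E. Pfister, On the symmetry of the Gibbs states in two dimensional lattice systems, \emph{Comm. Math. Phys.} 79 (1981).
\bibitem[Xie26]{Xie} Z. Xie, Extrema of cooling branching Brownian motion and related Gaussian fields, arXiv:2606.19207 (2026).
\end{thebibliography}

\end{document}
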